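\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\sat}{\textup{sat}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title{Few $K_{2,t}$ copies in $K_s$-saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $K_s$-saturated graphs are the maximal graphs with no clique on $s$ vertices. Let $\sat(n,H,K_s)$ be the least number of copies of $H$ in such a graph of order $n$. For $s\geq 4$ and $t\geq 3$, Ergemlidze, Methuku, Tait, and Timmons showed that $\sat(n,K_{2,t},K_s)$ is $\Omega(n^{t/5+8/5})$ and $O(n^{t/2+3/2})$, and asked for the gap between the exponents to be closed. We determine the exponent in every case. For all fixed $s\geq 4$, we prove the following.
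\begin{enumerate}[(a)]
\item For $t\geq 3$, $\sat(n,K_{2,t},K_s)$ equals $n^{(t^2+8t-4)/(5t-2)}$ up to a polylogarithmic factor.
\item The smallest possible maximum codegree of an $n$-vertex $K_s$-saturated graph is $n^{1/5+o(1)}$.
\item For $3\leq a\leq b$, $\sat(n,K_{a,b},K_s)\leq n^{(a+b+8)/5+o(1)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Let $F$ be a graph. A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$. An $F$-free graph is \emph{$F$-saturated} if it stops being $F$-free whenever two nonadjacent vertices are joined. For a second graph $H$, the \emph{generalized saturation number}
\[
\sat(n,H,F)
\]
is the smallest number of copies of $H$ in an $F$-saturated graph with $n$ vertices. Kritschgau, Methuku, Tait, and Timmons \cite{kmtt} introduced this function as a counterpart to the generalized Tur\'an number of Alon and Shikhelman \cite{as}.

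When $F=K_s$, the natural candidate for an extremal graph is the \emph{split graph}, which consists of $s-2$ vertices of degree $n-1$ and an independent set. Erd\H{o}s, Hajnal, and Moon \cite{ehm} proved that it has the fewest edges. Confirming a conjecture from \cite{kmtt}, Chakraborti and Loh \cite{cl} proved that for large $n$ it has the fewest copies of each $K_r$ with $2\leq r<s$. The second smallest number of copies was recently found by Cui and Ji \cite{cj}. The split graph is also asymptotically optimal for $H=K_{2,2}$, as was shown in \cite{kmtt} for $s=4$ and in \cite{cl} for all $s\geq 4$.

Chakraborti and Loh asked whether there is a graph $H$ for which the split graph is not the unique minimizer. Ergemlidze, Methuku, Tait, and Timmons \cite{emtt} found examples among the complete bipartite graphs. They proved that $\sat(n,K_{1,t},K_s)=\Theta(n^{t/2+1})$ for $s,t\geq 3$, while the split graph has $\Theta(n^t)$ copies of $K_{1,t}$. For $K_{2,t}$ they obtained the following bounds.

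\begin{theorem}[Ergemlidze, Methuku, Tait, Timmons]\label{theorem emtt}
If $s\geq 4$ and $t\geq 3$ are integers, then
\[
\Omega(n^{t/5+8/5})\leq \sat(n,K_{2,t},K_s)\leq O(n^{t/2+3/2}).
\]
\end{theorem}

In their concluding remarks, they asked for the order of magnitude of this function. In particular, they asked for the gap in the exponents to be closed, and left open which bound is nearer to the truth. To our knowledge, neither bound has been improved since. The assumption $s\geq 4$ is needed because a star is $K_3$-saturated and $K_{2,t}$-free.

\subsection{Copies of $K_{2,t}$}

For $t\geq 3$, let
\[
\alpha_t=\frac{t^2+8t-4}{5t-2}=\frac{t}{5}+\frac{42}{25}-\frac{16}{25(5t-2)}.
\]
Our main result is that $\alpha_t$ is the correct exponent.

\begin{theorem}\label{main theorem}
Let $s\geq 4$ and $t\geq 3$ be integers. There are positive constants $c$ and $C$, depending only on $s$ and $t$, such that for all sufficiently large $n$,
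\[
c\,n^{\alpha_t}\leq \sat(n,K_{2,t},K_s)\leq C\,n^{\alpha_t}(\log n)^{4t}.
\]
\end{theorem}

For example, Theorem \ref{theorem emtt} places the exponent for $K_{2,3}$ between $11/5$ and $3$, and Theorem \ref{main theorem} gives
\[
\sat(n,K_{2,3},K_s)=n^{29/13+o(1)}.
\]
We do not know whether the logarithmic factor can be removed.

The new part of Theorem \ref{main theorem} is the upper bound. The lower bound is slightly larger than the one in Theorem \ref{theorem emtt}, but it comes from balancing the two inequalities used in \cite{emtt}, and it should be credited to that paper. We state it separately and include its short proof.

\begin{proposition}\label{lower bound}
If $s\geq 4$ and $t\geq 3$, then $\sat(n,K_{2,t},K_s)=\Omega(n^{\alpha_t})$.
\end{proposition}

\subsection{Codegrees and larger bipartite graphs}

The upper bound in Theorem \ref{theorem emtt} uses a construction of Alon, Erd\H{o}s, Holzman, and Krivelevich \cite{aehk}, who found $K_s$-saturated graphs with maximum degree $O(n^{1/2})$. This order of magnitude is optimal. Theorem \ref{main theorem} has an analogous consequence for the \emph{codegree} of two vertices, which is the number of their common neighbors. Write $D_s(n)$ for the minimum, over all $n$-vertex $K_s$-saturated graphs, of the maximum codegree.

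\begin{theorem}\label{codegree theorem}
For every integer $s\geq 4$,
\[
\Omega(n^{1/5})\leq D_s(n)\leq n^{1/5+o(1)}.
\]
\end{theorem}

If $s-1\leq a\leq b$, then the split graph is $K_{a,b}$-free. For $a\leq s-2$ and $b\geq a+2$, it is shown in \cite{emtt} that $\sat(n,K_{a,b},K_s)=O(n^{(a+b+1)/2})$. Theorem \ref{main theorem} lowers this exponent when $a=2$, and the next result lowers it for every $a\geq 3$.

\begin{corollary}\label{kab corollary}
If $s\geq 4$ and $3\leq a\leq b$ are integers, then
\[
\sat(n,K_{a,b},K_s)\leq n^{(a+b+8)/5+o(1)}.
\]
\end{corollary}

Section \ref{section notation} fixes notation and proves Proposition \ref{lower bound}. In Section \ref{section construction} we define a random graph $\Gamma$ with few copies of $K_{2,t}$, together with a $K_s$-free subgraph $G_0$. In Section \ref{section closing} we show that adding any nonedge of $\Gamma$ to $G_0$ creates a $K_s$. Theorems \ref{main theorem} and \ref{codegree theorem} and Corollary \ref{kab corollary} are deduced in Section \ref{section proofs}, and Section \ref{section problems} lists some remaining questions.

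\section{Notation and Proof of Proposition \ref{lower bound}}\label{section notation}

The integers $s\geq 4$ and $t\geq 3$ are fixed, and implicit constants may depend on them. Logarithms are natural. We write $[k]=\{1,\dots,k\}$, $e(G)$ for the number of edges of $G$, and $d(x,y)$ for the codegree of $x$ and $y$. A pair of distinct vertices is \emph{closed} if its common neighborhood contains a $K_{s-2}$.

Let $q$ be a prime power. Write $\cM$ for the set of $t\times(2t-1)$ matrices over $\F_q$, and let $\kappa(M)=t-\textup{rank}(M)$ for $M\in\cM$. Define
\[
\cH=\{(\ba,\bb)\in\F_q^{2t-1}\times\F_q^t : \text{the first entry of $\ba$ is }1\},
\]
where $\ba$ and $\bb$ are columns. Thus $|\cH|=q^{3t-2}$, and any two distinct choices of $\ba$ are linearly independent. The letter $\xi$ denotes a row vector in $\F_q^t$. Let $\Xi$ contain one nonzero row vector from each one-dimensional subspace of $\F_q^t$, so that $|\Xi|\leq 2q^{t-1}$.

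A uniformly random matrix of fixed dimensions over $\F_q$ has full rank with probability $1-O(1/q)$. We also need three other elementary facts.

\begin{lemma}\label{linear algebra}
Let $M$ be a uniformly random element of $\cM$.
\begin{enumerate}[(i)]
\item Let $\xi_1,\dots,\xi_i$ be linearly independent rows and $\ba_1,\dots,\ba_j$ be linearly independent columns. The equations $\xi_uM=\eta_u$ $(u\leq i)$ and $M\ba_v=\bb_v$ $(v\leq j)$ hold with probability $q^{-jt-i(2t-1-j)}$ if $\xi_u\bb_v=\eta_u\ba_v$ for all $u,v$. Otherwise they have no solution.
\item We have $\E\, q^{t\kappa(M)}=O(1)$.
\item For every $A\in\cM$, at most $q^{t-2+\kappa(A)}$ columns $\ba$ with first entry $1$ satisfy $A\ba=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a change of bases, the equations in (i) prescribe $i$ rows and $j$ columns of $M$. The stated condition says that these agree where they cross.

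For (ii), there are $O(q^{j(t-j)})$ subspaces of $\F_q^t$ of dimension $j$, and each lies in the left kernel of $M$ with probability $q^{-j(2t-1)}$. Hence $\Pr(\kappa(M)\geq j)=O(q^{-j(t+j-1)})=O(q^{-jt})$ for $1\leq j\leq t$.

Part (iii) holds because the right kernel of $A$ has dimension $t-1+\kappa(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower bound}]
We follow \cite{emtt}. Let $G$ be an $n$-vertex $K_s$-saturated graph. By convexity,
\begin{equation}\label{cherries}
\sum_{\{x,y\}}d(x,y)=\sum_v\binom{d(v)}{2}\geq\frac{2e(G)^2}{n}-e(G).
\end{equation}
Every nonedge is closed and $s\geq 4$, so every nonedge lies in the common neighborhood of some edge. Therefore,
\begin{equation}\label{books}
\sum_{xy\in E(G)}\binom{d(x,y)}{2}\geq\binom{n}{2}-e(G).
\end{equation}
Let $S=\sum_{\{x,y\}}d(x,y)^t$ and $e_0=n^{(8t-4)/(5t-2)}$. If $e(G)\geq e_0$, then (\ref{cherries}) and convexity give
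\[
S=\Omega\big(n^2(e_0^2/n^3)^t\big)=\Omega(n^{\alpha_t}).
\]
If $e(G)<e_0$, then (\ref{books}) and convexity give
\[
S=\Omega\big(e(G)(n^2/e(G))^{t/2}\big)=\Omega\big(n^te_0^{1-t/2}\big)=\Omega(n^{\alpha_t}).
\]
The number of copies of $K_{2,t}$ is $\sum_{\{x,y\}}\binom{d(x,y)}{t}\geq t^{-t}S-n^2$. Since $\alpha_t>2$, the proposition follows.
\end{proof}

\section{A random $K_s$-free graph}\label{section construction}

The preceding proof indicates what an extremal graph should look like. Writing $n^2=q^{5t-2}$, it should have density about $q^{-t}$, and the codegree of an edge should be about $q$ times that of a typical pair. We obtain this behavior from linear equations. For $M\in\cM$, the system $M\ba=\bb$ is satisfied by a $q^{-t}$ fraction of $\cH$. Two typical systems are satisfied simultaneously by a $q^{-2t}$ fraction, but this fraction is typically $q$ times larger if the two matrices differ by a matrix of rank $t-1$. The latter happens for about a $q^{-t}$ fraction of all pairs of matrices.

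Classifying pairs of matrices by the rank of their difference gives the bilinear forms scheme studied by Delsarte \cite{delsarte}. Taking random samples of an algebraically defined graph is a familiar method in Ramsey theory; see, for instance, Mubayi and Verstra\"ete \cite{mv}. Our samples are images of random linear maps. This allows us to extend a suitable edge to a clique on $s-2$ vertices, and it is the reason why the exponent does not depend on $s$.

\subsection{The construction}

Fix a prime $p>2s$ and let $q$ be a large power of $p^2$. Until Section \ref{section proofs}, asymptotic notation refers to $q\to\infty$. Define the constants
\[
c_0=12s^3p^{3t^2+5t},\qquad \varepsilon=\frac{1}{20s^2c_0},
\]
and the parameters
\[
m=q^{(5t-2)/2},\qquad L=\lceil 20t\log q\rceil,\qquad k=\lceil 3p^2L^3/\varepsilon^2\rceil.
\]
Note that $m$ is a power of $p$. Let $m_0$ be the largest power of $p$ that is at most $\varepsilon m/L$. Since $t\geq 3$, for large $q$ we have
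\begin{equation}\label{sizes}
q^{2t}\leq m_0\leq m\leq q^{3t-5/2}.
\end{equation}

\noindent\textbf{Shifts.} The \emph{shifts} are the $2s-2$ columns
\[
\gamma_j=(j,j^2,0,\dots,0)^{\mathsf T}\in\F_q^t,\qquad j\in[2s-2].
\]
They are distinct points of a parabola, so no three are collinear. Partition them into the pairs $S_i=\{\gamma_i,\gamma_{i+s-1}\}$, $i\in[s-1]$.

\medskip
\noindent\textbf{Blocks.} The vertex set $V$ is a disjoint union of $12k$ \emph{blocks}, indexed by $\mathbb{Z}_{12}\times[k]$. The parity of the first index divides the blocks into two \emph{sides}. If $X$ and $Y$ have first indices $u$ and $v$, we write $X\to Y$ when $v-u\in\{1,3,7\}$. In $\mathbb{Z}_{12}$, the set $\{1,3,7\}$ and its negative partition the odd residues, and every even residue is a difference of two elements of $\{1,3,7\}$. This has two consequences.
\begin{itemize}
\item If $X$ and $Y$ are on opposite sides, then exactly one of $X\to Y$ and $Y\to X$ holds.
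\item If $X$ and $Y$ are on the same side (possibly $X=Y$), then at least $k$ blocks $Z$ satisfy $Z\to X$ and $Z\to Y$.
\end{itemize}

\noindent\textbf{Layers.} Each block is a disjoint union of \emph{layers}. A layer has a \emph{missing class} $i\in[s-1]$, a shift $g\in S_i$, a \emph{target set} $T\subseteq[s-1]$, and a dimension $r$. Its vertices are the elements of a copy of
\[
\{(u,1,j):u\in\F_p^r,\ j\in[s-1]\setminus\{i\}\}\subseteq\F_p^{r+2}.
\]
The \emph{class} of $(u,1,j)$ is $j$. We write $g_v$ and $T_v$ for the shift and the target set of the layer containing $v$. Every block consists of the following layers.
\begin{itemize}
\item For each $i,j\in[s-1]$ and $g\in S_i$, there are $p^{5t}L$ \emph{large} layers with missing class $i$, shift $g$, target set $\{j\}$, and $p^r=m$. We designate $L$ of them as \emph{core} layers.
\item For each two-element set $T\subseteq[s-1]$, there is one \emph{small} layer with missing class $1$, shift $\gamma_1$, target set $T$, and $p^r=m_0$. All small layers are core layers.
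\end{itemize}
The \emph{core} is the union of all core layers. The remaining layers only serve to adjust the number of vertices at the end. By (\ref{sizes}),
\begin{equation}\label{order}
|V|=\Theta(kLm)=\Theta(m\log^4q)=o(|\cH|).
\end{equation}

Two distinct vertices of a layer are linearly independent over $\F_p$. If $z$ and $w$ lie in the same layer and have different classes, then the line $\{(1-\beta)z+\beta w:\beta\in\F_p\}$ contains exactly one vertex from each class of that layer. Let $Q(z,w)$ be this set of $s-2$ vertices.

\medskip
\noindent\textbf{Random choices.} All of the following choices are uniform and mutually independent.
\begin{itemize}
\item For each large layer, choose an $\F_p$-linear map $\Phi:\F_p^{r+2}\to\cM$. For a vertex $v$ of the layer, set $M_v=\Phi(v)$.
\item For each small layer, choose an $\F_p$-linear map $\Phi$ from $\F_p^{r+2}$ to the $t\times(3t-1)$ matrices over $\F_q$. Write $\Phi(v)=[\,C_v\mid D_v\,]$, where $C_v$ is $t\times t$. Set $M_v=C_v^{-1}D_v$ if $C_v$ is invertible, and $M_v=D_v$ otherwise.
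\item For each block $X$, choose an injection $h_X:V\to\cH$.
\end{itemize}
Call a set of vertices \emph{free} if its intersection with each layer is linearly independent over $\F_p$. For $v$ in a free set, the matrices $M_v$ are independent and uniform in $\cM$. Indeed, the values $\Phi(v)$ are independent and uniform, and in a small layer $M_v$ is uniform given $C_v$.

\medskip
\noindent\textbf{The graphs.} The graph $\Gamma$ on $V$ has two kinds of edges.
\begin{itemize}
\item Distinct vertices $x,x'$ of the same block form an \emph{inner edge} if $\xi M_x=\xi M_{x'}$ for some $\xi\neq 0$.
\item If $X\to Y$, then $x\in X$ and $y\in Y$ form a \emph{cross edge} if
\[
M_x\ba=\bb+g_x,\qquad\text{where }(\ba,\bb)=h_X(y).
\]
\end{itemize}
We pass to a subgraph $G_1$ as follows. A cross edge $xy$ as above is kept if the class of $y$ belongs to $T_x$. An inner edge $xx'$ is kept if $x$ and $x'$ have different classes, and either $g_x=g_{x'}$ or some $\xi$ satisfies
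\begin{equation}\label{inner rule}
\xi M_x=\xi M_{x'}\quad\text{and}\quad\xi g_x\neq\xi g_{x'}.
\end{equation}
A copy of $K_4$ in $G_1$ is \emph{bad} if it has two vertices in each of two blocks. Finally, $G_0$ is obtained from $G_1$ by deleting every cross edge that lies in a bad $K_4$.

\begin{lemma}\label{clique free}
The following statements hold for every outcome of the random choices.
\begin{enumerate}[(i)]
\item If a bad $K_4$ meets the blocks $X\to Y$, then its two vertices in $X$ belong to the same small layer.
\item The graph $G_0$ is $K_s$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two vertices in $Y$ have different classes, and both classes belong to the target set of each of the two vertices in $X$. Only one layer of $X$ has such a target set, and it is small.

(ii) Suppose that $K$ is a clique on $s$ vertices in $G_0$. No edge joins distinct blocks on the same side, and $K$ has at most one vertex of each class in any block. Hence $K$ meets exactly two blocks, say $X\to Y$. Target sets have at most two elements, so $|K\cap Y|\leq 2$. If $|K\cap Y|=2$, then $|K\cap X|=s-2\geq 2$. In this case $K$ contains a bad $K_4$, whose cross edges were deleted.

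It follows that $K\cap Y=\{y\}$ and that $K\cap X$ has one vertex of every class. Let $(\ba,\bb)=h_X(y)$. For $x,x'\in K\cap X$ we have
\[
(M_x-M_{x'})\ba=g_x-g_{x'},
\]
so (\ref{inner rule}) cannot hold. Thus all vertices of $K\cap X$ have the same shift, which lies in some $S_i$. Their layers all have missing class $i$. This is a contradiction, since one of these vertices has class $i$.
\end{proof}

\subsection{Degrees and codegrees in $\Gamma$}

We first bound the number of inner edges at a vertex. Set
\[
\Delta=c_0Lmq^{-t}.
\]

\begin{lemma}\label{inner degree}
With probability $1-o(1)$, every vertex lies in at most $\Delta$ inner edges of $\Gamma$.
\end{lemma}

\begin{proof}
For $v$ in a large layer, put $C_v=I$ and $D_v=M_v$. Fix a layer, a row $\xi\in\Xi$, and a matrix $M\in\cM$, and consider the function
\[
\psi_{\xi,M}(v)=\xi(D_v-C_vM).
\]
On each class of the layer, its value at $(u,1,j)$ is a constant plus $\psi_0(u)$, where $\psi_0:\F_p^r\to\F_q^{2t-1}$ is a uniformly random $\F_p$-linear map. If the image of $\psi_0$ has codimension at least $3t^2$ over $\F_p$, then $3t^2$ independent $\F_p$-linear functionals vanish on it. By (\ref{sizes}), this has probability at most
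\[
(q^{2t-1}/p^r)^{3t^2}\leq q^{-3t^2}.
\]
There are $O(kLq^{2t^2})$ choices of the layer, $\xi$, and $M$. So with probability $1-o(1)$, every fiber of every $\psi_{\xi,M}$ has at most $p^{3t^2}mq^{1-2t}$ vertices in each class of each layer.

Assume that this holds, and let $xv$ be an inner edge. If $C_v$ is invertible, then $D_v-C_vM_x=C_v(M_v-M_x)$ has rank less than $t$, so $\psi_{\xi,M_x}(v)=0$ for some $\xi\in\Xi$. Otherwise $M_v=D_v$, and $\psi_{\xi,0}(v)=\xi M_x$ for some $\xi\in\Xi$. Thus $v$ lies in one of at most $4q^{t-1}$ fibers determined by $x$. A block has at most $3s^2p^{5t}L$ layers, each with fewer than $s$ classes. The number of choices for $v$ is therefore at most
\[
4q^{t-1}\cdot 3s^3p^{5t}L\cdot p^{3t^2}mq^{1-2t}=\Delta.
\]
\end{proof}

\begin{lemma}\label{few copies}
The expected number of copies of $K_{2,t}$ in $\Gamma$ is $O(|V|^{t+2}q^{-2t^2})$.
\end{lemma}

\begin{proof}
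Fix distinct vertices $x$ and $y$. For a block $Z$, let $d_Z$ be the number of their common $\Gamma$-neighbors in $Z$. We will show that
\begin{equation}\label{block moment}
\E\, d_Z^{\,t}=O\big((|Z|q^{-2t})^t\big).
\end{equation}
Minkowski's inequality then gives $\E\, d(x,y)^t=O((|V|q^{-2t})^t)$, and the lemma follows by summing over $x$ and $y$.

Condition on $M_x$, $M_y$, $h_Z(x)$, and $h_Z(y)$. Imagine a new vertex $z$ of $Z$ with shift $g$, for which $M_z\in\cM$ and the values $h_X(z)\in\cH$, for $X\to Z$, are independent and uniform. Let $\pi_g$ be the conditional probability that the rules defining $\Gamma$ join $z$ to both $x$ and $y$. Let $\pi$ be the maximum of $\pi_g$ over all shifts $g$.

Given a $t$-tuple of vertices of $Z\setminus\{x,y\}$, choose a maximal set $R$ of its entries for which $R\cup\{x,y\}$ is free. Every other entry is a linear combination of the members of $R\cup\{x,y\}$ in its own layer, so it has $O(1)$ possible values once $R$ is known. Thus $O(|Z|^\rho)$ tuples have $|R|=\rho$.

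The matrices $M_z$ for $z\in R$ are conditionally independent and uniform. At most two injections $h_X$ with $X\to Z$ affect adjacency to $x$ and $y$. Each takes any prescribed values on $R$ with probability at most $(1+o(1))|\cH|^{-\rho}$. Hence all vertices of $R$ are common neighbors of $x$ and $y$ with conditional probability $O(\pi^\rho)$. Summing over $0\leq\rho\leq t$ and removing the conditioning, we get
\[
\E\, d_Z^{\,t}=O(1+|Z|^t\,\E\,\pi^t).
\]
Since $|Z|\geq q^{2t}$ and there are $O(1)$ shifts, it remains to prove that
\begin{equation}\label{pi moment}
\E\,\pi_g^t=O(q^{-2t^2})
\end{equation}
for each $g$. We may assume that each of $x$ and $y$ lies in $Z$ or on the side opposite to $Z$, as otherwise $\pi_g=0$. Let $X$ and $Y$ be the blocks of $x$ and $y$. Up to interchanging $x$ and $y$, there are five cases.

\medskip
\noindent\textit{Case 1}: $X=Y=Z$.

\smallskip
We need $\xi M_z=\xi M_x$ and $\xi'M_z=\xi'M_y$ for some $\xi,\xi'\in\Xi$. By Lemma \ref{linear algebra}(i), the choices with $\xi\neq\xi'$ contribute at most $|\Xi|^2q^{-2(2t-1)}\leq 4q^{-2t}$ to $\pi_g$. If $\xi=\xi'$, then $\xi(M_x-M_y)=0$. There are at most $2q^{\kappa(M_x-M_y)-1}$ such $\xi$, and each contributes $q^{1-2t}$. Thus $\pi_g=O(q^{\kappa(M_x-M_y)-2t})$. As $M_x-M_y$ is uniform, Lemma \ref{linear algebra}(ii) gives (\ref{pi moment}).

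\medskip
\noindent\textit{Case 2}: $X=Z$ and $Z\to Y$.

\smallskip
Let $(\ba,\bb)=h_Z(y)$. We need $M_z\ba=\bb+g$ and $\xi M_z=\xi M_x$ for some $\xi\in\Xi$. For a given $\xi$, this has probability $q^{2-3t}$ if $\xi(M_x\ba-\bb-g)=0$, and is impossible otherwise. Hence $\pi_g\leq 2q^{-2t}$ unless $M_x\ba=\bb+g$. This exceptional event has probability $q^{-t}$, and on it $\pi_g\leq 2q^{1-2t}$. Again (\ref{pi moment}) follows.

\medskip
\noindent\textit{Case 3}: $Z\to X$ and $Z\to Y$.

\smallskip
The pairs $h_Z(x)=(\ba,\bb)$ and $h_Z(y)=(\ba',\bb')$ are distinct. We need $M_z\ba=\bb+g$ and $M_z\ba'=\bb'+g$. So $\pi_g=q^{-2t}$ if $\ba\neq\ba'$, and $\pi_g=0$ otherwise.

\medskip
\noindent\textit{Case 4}: $X=Y$ and $X\to Z$.

\smallskip
Let $A$ be obtained from $M_x-M_y$ by subtracting $g_x-g_y$ from its first column. Then $A$ is uniform in $\cM$. If $z$ is adjacent to $x$ and $y$, then $(\ba,\bb)=h_X(z)$ satisfies $A\ba=0$ and $\bb=M_x\ba-g_x$. Lemma \ref{linear algebra}(iii) gives $\pi_g\leq q^{\kappa(A)-2t}$, and Lemma \ref{linear algebra}(ii) gives (\ref{pi moment}).

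\medskip
\noindent\textit{Case 5}: $X\to Z$ and $Y\neq X$.

\smallskip
Adjacency to $x$ depends only on $h_X(z)$ and has probability $q^{-t}$. Adjacency to $y$ depends only on $M_z$ or only on $h_Y(z)$, and has probability at most $2q^{-t}$. Therefore, $\pi_g\leq 2q^{-2t}$.

\medskip
This proves (\ref{pi moment}) in every case, and with it (\ref{block moment}).
\end{proof}

\section{Closing the nonedges of $\Gamma$}\label{section closing}

Say that a pair $xy$ is \emph{closed by the core} if the core contains a clique of $G_0$ on $s-2$ vertices, each adjacent in $G_0$ to both $x$ and $y$. We show that with probability $1-o(1)$ this holds for every nonedge of $\Gamma$. The clique will always have the form $Q(z,w)$, and we find $z$ and $w$ with the following second moment estimate.

\begin{lemma}\label{second moment}
Let $\cA$ be a finite vector space over $\F_p$, and let $\cE\subseteq\cA\times\cA$ have density $\sigma>0$. Suppose that for every $(A,B)\in\cE$ and $\beta\in\F_p$, a uniformly random $A'\in\cA$ satisfies
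\[
\Pr\big((A,A')\in\cE\big)\leq\tau
\quad\text{and}\quad
\Pr\big((A',B+\beta(A'-A))\in\cE\big)\leq\tau.
\]
Fix two classes of a layer of dimension $r$, and let $\Phi:\F_p^{r+2}\to\cA$ be a uniformly random linear map. Let $W$ count the pairs $(z,w)$, with $z$ in the first class and $w$ in the second, for which $(\Phi(z),\Phi(w))\in\cE$. Then $\mu=\E\, W=p^{2r}\sigma$, and
\[
\Pr(W>0)\geq\frac{\mu}{1+\mu+(p+1)p^r\tau}.
\]
\end{lemma}

\begin{proof}
The formula for $\mu$ holds because $z$ and $w$ are linearly independent. Consider two pairs $(z,w)$ and $(z',w')$. The vectors $z'-z$ and $w'-w$ lie in $\F_p^r\times\{(0,0)\}$, while $z$ and $w$ are linearly independent modulo this subspace.

If $z'-z$ and $w'-w$ are linearly independent, then so are $z,w,z',w'$. These terms contribute at most $\mu^2$ to $\E\, W^2$. The terms with $(z',w')=(z,w)$ contribute $\mu$. If $z'=z$ and $w'\neq w$, then $z,w,w'$ are linearly independent, and these terms contribute at most $\mu p^r\tau$. In all remaining terms, $z'\neq z$ and $w'=w+\beta(z'-z)$ for some $\beta\in\F_p$. Here $z,w,z'$ are linearly independent, so the contribution is at most $\mu p^{r+1}\tau$. The lemma follows from $\Pr(W>0)\geq\mu^2/\E\, W^2$.
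\end{proof}

We call a pair counted by $W$ a \emph{witness}. A \emph{nontrivial combination} of matrices $A$ and $B$ is a matrix $\beta A+\beta'B$ with $(\beta,\beta')\in\F_p^2\setminus\{(0,0)\}$.

\subsection{Pairs on opposite sides}

\begin{lemma}\label{opposite sides}
With probability $1-o(1)$, every nonedge of $\Gamma$ with ends on opposite sides is closed by the core.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $y\in Y$ with $X\to Y$, and let $i$ and $j$ be their classes. Condition on $M_x$ and on $h_X(y)=(\ba,\bb)$, and suppose that $xy$ is a nonedge of $\Gamma$. This means that $f=M_x\ba-\bb$ differs from $g_x$.

Since $x$ has class $i$, we have $g_x\notin S_i$. No three shifts are collinear, so some $g\in S_i$ is not on the line through $f$ and $g_x$. Then $f-g$ and $g_x-g$ are linearly independent, and the set
\[
\Xi'=\{\xi\in\F_q^t:\xi(f-g)=0,\ \xi(g_x-g)=1\}
\]
consists of $q^{t-2}$ pairwise linearly independent rows. For $\xi\in\Xi'$, let
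\[
\cM_\xi=\{A\in\cM:A\ba=\bb+g,\ \xi A=\xi M_x\}.
\]
By Lemma \ref{linear algebra}(i), this is an affine subspace of density $q^{2-3t}$. Let $\cE$ consist of the pairs $(A,B)$ such that $A,B\in\cM_\xi$ for some $\xi\in\Xi'$, and every nontrivial combination of $A-M_x$ and $B-M_x$ has rank $t-1$. The rank condition makes $\xi$ unique.

If $A$ is uniform in $\cM_\xi$, then the last $2t-2$ columns of $A-M_x$ are independent and uniform in the $(t-1)$-dimensional space annihilated by $\xi$. Indeed, each choice of these columns extends uniquely, because the first entry of $\ba$ is $1$. If $A$ and $B$ are independent and uniform in $\cM_\xi$, the last $2t-2$ columns of each nontrivial combination of $A-M_x$ and $B-M_x$ have this same distribution. So the rank condition holds with probability $1-O(1/q)$, and $\cE$ has density
\[
\sigma=(1-o(1))\,q^{t-2}q^{2(2-3t)}=(1-o(1))\,m^{-2}.
\]

Next we check that Lemma \ref{second moment} applies with $\tau=q^{2-3t}$. Let $(A,B)\in\cE$, with $A,B\in\cM_\xi$. If $A,A'\in\cM_{\xi'}$, then $\xi'(A-M_x)=0$. If instead $A'$ and $B+\beta(A'-A)$ lie in $\cM_{\xi'}$, then
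\[
\xi'\big((B-M_x)-\beta(A-M_x)\big)=0.
\]
In both cases the rank condition forces $\xi'=\xi$. Thus $A'\in\cM_\xi$, an event of probability $q^{2-3t}$.

Consider the $L$ large core layers of $X$ with missing class $i$, shift $g$, and target set $\{j\}$. None contains $x$, so their maps are still independent and uniform. Fix two classes in each. We have $\mu=1-o(1)$, and $m\tau=o(1)$ by (\ref{sizes}). By Lemma \ref{second moment}, each of these layers has a witness with probability at least $1/3$.

Let $(z,w)$ be a witness, with $M_z,M_w\in\cM_\xi$. As $\cM_\xi$ is affine, $M_v\in\cM_\xi$ for all $v\in Q(z,w)$. These vertices have different classes, the same shift, and the same value of $\xi M_v$, so they form a clique in $G_1$. Each is adjacent to $x$ by (\ref{inner rule}), since its class is not $i$ and $\xi g\neq\xi g_x$. Each is adjacent to $y$, since $M_v\ba=\bb+g$ and $j\in T_v$. All of these edges survive in $G_0$: inner edges are never deleted, and the edges to $y$ lie in no bad $K_4$ by Lemma \ref{clique free}(i).

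Hence the probability that $xy$ is a nonedge of $\Gamma$ that is not closed by the core is at most $(2/3)^L\leq q^{-8t}$. There are fewer than $q^{6t}$ pairs by (\ref{order}), so a union bound completes the proof.
\end{proof}

\subsection{Pairs on the same side}

For these pairs we use the small layers, whose cross edges may be deleted. The size $m_0$ was chosen so that deletion affects at most half of the witnesses on average.

\begin{lemma}\label{same side}
With probability $1-o(1)$, every nonedge of $\Gamma$ with both ends on the same side is closed by the core.
\end{lemma}

\begin{proof}
Fix distinct vertices $x\in X$ and $y\in Y$, where $X$ and $Y$ are on the same side and may be equal. Condition on the linear maps of all layers on that side. Suppose that $xy$ is a nonedge of $\Gamma$ and that each of $x$ and $y$ lies in at most $\Delta$ inner edges. These properties are determined by the conditioning.

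Let $Z$ be a block with $Z\to X$ and $Z\to Y$. Fix a small layer of $Z$ whose target set contains the classes of $x$ and $y$, and fix two classes of this layer. Write $g$ for its shift and $\Phi$ for its map. Reveal $h_Z(x)=(\ba,\bb)$ and $h_Z(y)=(\ba',\bb')$. With probability $1-o(1)$ we have $\ba\neq\ba'$, which we now assume. Let $U$ be the space of rows in $\F_q^{3t-1}$ that annihilate both
\[
\begin{pmatrix}-\bb-g\\ \ba\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-\bb'-g\\ \ba'\end{pmatrix}.
\]
Since $\ba$ and $\ba'$ are linearly independent, $U$ has dimension $3t-3$ and its projection to the first $t$ coordinates is onto.

Let $\cE$ be the set of pairs $(A,B)$ of $t\times(3t-1)$ matrices such that
\begin{enumerate}[(a)]
\item all rows of $A$ and $B$ lie in $U$,
\item these $2t$ rows span a space of dimension $2t-1$, and
\item the first $t$ columns of every nontrivial combination of $A$ and $B$ form an invertible matrix.
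\end{enumerate}

\begin{claim}\label{witness exists}
The expected number of witnesses is $\mu=(1+o(1))(m_0/m)^2$, and a witness exists with probability at least $(1-o(1))\mu$.
\end{claim}

\begin{proof}
For a uniformly random pair $(A,B)$, condition (a) has probability $q^{-4t}$. Given (a), we compute the probability of (b) by specifying the unique dependency among the $2t$ rows, up to a scalar. This gives
\[
(1+o(1))\,q^{2t-1}q^{-(3t-3)}=(1+o(1))\,q^{2-t}.
\]

Given (a) and (b), the matrix formed by all $2t$ rows is distributed as $PR$. Here $P$ is a uniform $2t\times(2t-1)$ matrix of full rank, and $R$ is an independent uniform matrix with $2t-1$ linearly independent rows in $U$. Dropping the rank requirements on $P$ and $R$ changes probabilities by $O(1/q)$. Once they are dropped, the first $t$ columns of a fixed nontrivial combination of $A$ and $B$ form a product of independent uniform $t\times(2t-1)$ and $(2t-1)\times t$ matrices. Such a product is invertible with probability $1-O(1/q)$. Thus (c) has conditional probability $1-o(1)$, and $\cE$ has density
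\[
\sigma=(1+o(1))\,q^{2-5t}=(1+o(1))\,m^{-2}.
\]
This gives the formula for $\mu$.

Now let $B_0$ be any matrix with $t$ linearly independent rows in $U$, and let $A'$ be uniform. If the rows of $A'$ and $B_0$ are linearly dependent, then $\xi A'$ lies in the row space of $B_0$ for some $\xi\in\Xi$. So the probability that this happens and all rows of $A'$ lie in $U$ is at most
\[
q^{-2t}\,|\Xi|\,q^{t-(3t-3)}\leq 2q^{2-3t}.
\]
For $(A,B)\in\cE$, we apply this to $B_0=A$ and to $B_0=B-\beta A$, which have rank $t$ by (c). The rows of $A'$ and $B+\beta(A'-A)$ span the same space as those of $A'$ and $B-\beta A$. Hence Lemma \ref{second moment} applies with $\tau=2q^{2-3t}$. Since $\mu=o(1)$ and $m_0\tau=o(1)$, the claim follows.
\end{proof}

Let $(z,w)$ be a witness. For $v\in Q(z,w)$, the matrix $C_v$ is invertible by (c), so $\Phi(v)$ has the same row space as $[\,I\mid M_v\,]$. By (a),
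\[
M_v\ba=\bb+g\quad\text{and}\quad M_v\ba'=\bb'+g.
\]
For distinct $v,v'\in Q(z,w)$, the rows of $\Phi(v)$ and $\Phi(v')$ span the space in (b). It follows that
\begin{equation}\label{corank one}
\kappa(M_v-M_{v'})=1.
\end{equation}
Thus, in $G_1$, the set $Q(z,w)$ is a clique in the common neighborhood of $x$ and $y$. Call the witness \emph{damaged} if some edge between $Q(z,w)$ and $\{x,y\}$ lies in a bad $K_4$.

\begin{claim}\label{damage}
The expected number of damaged witnesses is at most $\mu/2$.
\end{claim}

\begin{proof}
Fix $z$ and $w$, and condition on values of $\Phi(z)$ and $\Phi(w)$ that make $(z,w)$ a witness. Let $v\in Q(z,w)$. By Lemma \ref{clique free}(i), a bad $K_4$ containing $vx$ has vertices $v,v',x,x'$, where $v'$ is in the layer of $v$ and $xx'$ is an inner edge. There are at most $\Delta$ choices for $x'$. None of them is $y$, because $xy$ is a nonedge of $\Gamma$. For a fixed $x'$, the value $h_Z(x')=(\ba'',\bb'')$ is therefore independent of $\Phi$ and uniform on a set of size $|\cH|-2\geq|\cH|/2$.

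\medskip
\noindent\textit{Case 1}: $v'$ lies in the span of $z$ and $w$.

\smallskip
Since all vertices have $(r+1)$st coordinate $1$, we have $v'\in Q(z,w)\setminus\{v\}$. For $x'$ to be adjacent to $v$ and $v'$, we need $(M_v-M_{v'})\ba''=0$ and $\bb''=M_v\ba''-g$. By (\ref{corank one}) and Lemma \ref{linear algebra}(iii), this has probability at most $2q^{1-2t}$. The total over all $v'$ and $x'$ is at most
\[
2s\Delta q^{1-2t}=O(Lq^{-t/2})=o(1).
\]

\noindent\textit{Case 2}: $v'$ does not lie in the span of $z$ and $w$.

\smallskip
Now $M_{v'}$ is uniform and independent of $h_Z(x')$. The vertex $x'$ is adjacent to $v$ with probability at most $2q^{-t}$. When it is, we have $\ba''\neq\ba$, since otherwise $\bb''=M_v\ba-g=\bb$, contrary to the injectivity of $h_Z$. For $v'$ to be adjacent to $x$, $x'$, and $v$, some $\xi\in\Xi$ must satisfy
\[
M_{v'}\ba=\bb+g,\qquad M_{v'}\ba''=\bb''+g,\qquad \xi M_{v'}=\xi M_v.
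\]
By Lemma \ref{linear algebra}(i), this has conditional probability at most $|\Xi|q^{-2t-(2t-3)}\leq 2q^{2-3t}$. Using $m^2=q^{5t-2}$, the total over all $v'$ and $x'$ is at most
\[
sm_0\Delta\cdot 4q^{2-4t}=\frac{4sc_0Lm_0}{m}\leq 4sc_0\varepsilon.
\]

The same estimates hold with $y$ in place of $x$. There are fewer than $2s$ edges between $Q(z,w)$ and $\{x,y\}$. So the witness is damaged with conditional probability at most $8s^2c_0\varepsilon+o(1)\leq 1/2$. Summing over $(z,w)$ proves the claim.
\end{proof}

By Claims \ref{witness exists} and \ref{damage}, an undamaged witness exists with probability at least $(1/2-o(1))\mu$. Recall that $m_0\geq\varepsilon m/(pL)$ and that $\ba\neq\ba'$ with probability $1-o(1)$. Thus $Z$ provides an undamaged witness with probability at least $\varepsilon^2/(3p^2L^2)$, and in that event $xy$ is closed by the core.

Under our initial conditioning, this event depends only on $h_Z$ and on the maps of the layers of $Z$. These events are therefore independent for the different choices of $Z$, of which there are at least $k$. The probability that none occurs is at most
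\[
\exp\left(-\frac{k\varepsilon^2}{3p^2L^2}\right)\leq e^{-L}\leq q^{-20t}.
\]
A union bound over fewer than $q^{6t}$ pairs, together with Lemma \ref{inner degree}, proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{main theorem} and \ref{codegree theorem}, and Corollary \ref{kab corollary}}\label{section proofs}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The lower bound is Proposition \ref{lower bound}. For the upper bound, let
\[
\nu(q)=24(s-1)^2(s-2)kLm
\]
be the number of vertices in the large core layers. The core has at most $2\nu(q)$ vertices, and $|V|\geq p^{5t}\nu(q)$. Given a large integer $n$, let $q$ be the largest power of $p^2$ with $2\nu(q)\leq n$. Since $\nu(p^2q)/\nu(q)\to p^{5t-2}$, we have
\[
2\nu(q)\leq n<2\nu(p^2q)\leq p^{5t}\nu(q)\leq|V|.
\]
So there is a set $V'\subseteq V$ of exactly $n$ vertices that contains the core. Moreover, both $n$ and $|V|$ are $\Theta(m\log^4q)$.

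By Lemmas \ref{few copies}, \ref{opposite sides}, and \ref{same side} and Markov's inequality, we can fix the random choices so that $\Gamma$ has $O(n^{t+2}q^{-2t^2})$ copies of $K_{2,t}$ and every nonedge of $\Gamma$ is closed by the core. The graph $G_0[V']$ is $K_s$-free by Lemma \ref{clique free}. Let $G$ be any maximal $K_s$-free graph on $V'$ that contains it. Then $G$ is $K_s$-saturated and has $n$ vertices.

Every nonedge of $\Gamma[V']$ is closed in $G_0[V']$, so it cannot be an edge of $G$. Hence $G$ is a subgraph of $\Gamma$. As $q=m^{2/(5t-2)}$ and $m=\Theta(n/\log^4n)$, the number of copies of $K_{2,t}$ in $G$ is
\[
O\left(n^{t+2}\left(\frac{\log^4n}{n}\right)^{4t^2/(5t-2)}\right)
=O\left(n^{\alpha_t}(\log n)^{16t^2/(5t-2)}\right).
\]
The theorem follows since $16t^2/(5t-2)\leq 4t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codegree theorem}]
Let $G$ be a $K_s$-saturated graph with $n\geq s$ vertices and maximum codegree $D$. Then $D\geq s-2\geq 2$. Inequality (\ref{cherries}) gives $e(G)=O(D^{1/2}n^{3/2})$, and (\ref{books}) gives
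\[
\binom{n}{2}\leq e(G)D^2=O(D^{5/2}n^{3/2}).
\]
Thus $D=\Omega(n^{1/5})$.

For the upper bound, fix $\delta>0$ and choose $t\geq 3$ with $\alpha_t/t<1/5+\delta$. If $D$ is the maximum codegree of the graph given by Theorem \ref{main theorem}, then $\binom{D}{t}=O(n^{\alpha_t}(\log n)^{4t})$. Hence $D\leq n^{1/5+\delta}$ for all sufficiently large $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kab corollary}]
By Theorem \ref{codegree theorem}, there is an $n$-vertex $K_s$-saturated graph with maximum codegree $D\leq n^{1/5+o(1)}$. To specify a copy of $K_{a,b}$, first choose two vertices of the part of size $a$. Next choose the part of size $b$ among their common neighbors. The remaining $a-2$ vertices are common neighbors of the first two vertices in the part of size $b$. So there are at most $n^2D^{a+b-2}\leq n^{(a+b+8)/5+o(1)}$ copies.
\end{proof}

\section{Open Problems}\label{section problems}

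The logarithms in Theorem \ref{main theorem} arise because we repeat random choices until every nonedge of $\Gamma$ is closed. We expect that the lower bound gives the true order of magnitude.

\begin{problem}
Is $\sat(n,K_{2,t},K_s)=O(n^{\alpha_t})$ for all $s\geq 4$ and $t\geq 3$? Is $D_s(n)=O(n^{1/5})$?
\end{problem}

When $s=4$, the split graph contains no $K_{3,3}$. Together with \cite{ehm,emtt,kmtt}, Theorem \ref{main theorem} therefore determines $\sat(n,K_{a,b},K_4)$ up to a polylogarithmic factor for every complete bipartite graph. For larger cliques, the range $3\leq a\leq s-2$ remains, and we have no reason to believe that Corollary \ref{kab corollary} is sharp.

\begin{problem}
Let $3\leq a\leq s-2$ and $b\geq a$. How does $\sat(n,K_{a,b},K_s)$ grow? In particular, is there a $b$ for which there are arbitrarily large $K_{3,b}$-free $K_5$-saturated graphs?
\end{problem}

\end{document}
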